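# A SHORT PROOF OF THE ZHAO–WOODROOFE THEOREM FOR STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

Zhao and Woodroofe derived a law of the iterated logarithm for stationary processes from an almost sure bound on the remainder in the martingale approximation $S_n=M_n+R_n$. Their bound is proved here by two elementary computations. Expanding the square of $R_{2n}$ controls the remainder in $L^2$, and the expectation of a single nonnegative series then controls it almost surely. No maximal inequality, ergodic theorem or Fourier analysis is used. The argument gives the stronger conclusion that $R_n=o(\sqrt n)$ almost surely whenever $n^{-3/2}\log(n)\|E(S_n|\mathcal F_0)\|$ is summable.

*AMS subject classifications.* Primary 60F15; secondary 60G10.

*Key words and phrases.* Binary expansion, law of the iterated logarithm, martingale approximation, Maxwell–Woodroofe condition.

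## 1. Introduction

Let $\theta$ be a measure-preserving transformation of a probability space $(\Omega,\mathcal A,P)$, and let $\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ be $\sigma$-fields with $\mathcal F_{k+1}=\theta^{-1}\mathcal F_k$. Given a centered, square integrable, $\mathcal F_0$-measurable $X_0$, put $X_k=X_0\circ\theta^k$, $S_0=0$ and $S_n=X_1+\cdots+X_n$. This includes the setting of Zhao and Woodroofe [12], where $X_k=g(W_k)$ for a stationary, ergodic Markov chain and $\mathcal F_k=\sigma(\ldots,W_{k-1},W_k)$. Write $E_k$ for conditional expectation given $\mathcal F_k$ and $\|\cdot\|$ for the $L^2(P)$ norm.

Let $\mathcal D$ be the closed subspace of $L^2(P)$ consisting of the $\mathcal F_1$-measurable $D$ with $E_0D=0$. Each $D\in\mathcal D$ defines a martingale and a remainder,

$$
M_n=\sum_{k=0}^{n-1}D\circ\theta^k,\qquad R_n=S_n-M_n. \tag{1}
$$

Maxwell and Woodroofe [6] showed that if

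$$
\sum_{n=1}^\infty n^{-3/2}\|E_0S_n\|<\infty, \tag{2}
$$

then $D$ can be chosen so that

$$
\|R_n\|=o(\sqrt n). \tag{3}
$$

The choice is unique, because the martingales generated by $D$ and $D'$ differ by $\sqrt n\,\|D-D'\|$ in norm. The theorems below concern this remainder. Its existence is part of their setting, but a proof is included in Section 5.

For a positive function $\ell$, let $\ell^*(n)=\sum_{j=1}^n 1/[j\ell(j)]$. The following is the main theorem of [12].

**THEOREM 1.** *Let $\ell$ be positive, nondecreasing and slowly varying, and suppose that*

$$
\sum_{n=1}^\infty n^{-3/2}\sqrt{\ell(n)}\,\log(n)\,\|E_0S_n\|<\infty. \tag{4}
$$

*Then $R_n/\sqrt{n\ell^*(n)}\to0$ w.p. 1.*

The function $\ell$ turns out to play no role. Since $\ell(n)\ge\ell(1)>0$ and $\ell^*(n)\ge1/\ell(1)$, Theorem 1 is contained in the next statement, which is the one we prove.

**THEOREM 2.** *If*

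$$
\sum_{n=1}^\infty n^{-3/2}\log(n)\,\|E_0S_n\|<\infty, \tag{5}
$$

*then $R_n/\sqrt n\to0$ w.p. 1.*

**COROLLARY 1.** *If $\theta$ is ergodic and (5) holds, then*

$$
\limsup_{n\to\infty}\frac{S_n}{\sqrt{2n\log\log n}}=\|D\|\qquad\text{w.p. }1.
$$

PROOF. Stout [9] proved this relation for martingales whose differences are stationary, ergodic and have norm $\|D\|$. Thus it holds for $M_n$, and Theorem 2 transfers it to $S_n$. $\square$

The proof in [12] estimates $\|R_n\|$ through resolvents. It then extends the method of Derriennic and Lin [4], solving a fractional Poisson equation by Fourier analysis and applying maximal ergodic theorems to the solution. Cuny [1] refined this approach with the spectral theorem.

The shortest earlier route that we know combines two later results. The first is the estimate

$$
\frac{\|R_n\|}{\sqrt n}\le C\sum_{k\ge n}k^{-3/2}\|E_0S_k\| \tag{6}
$$

of Merlevède, Peligrad and Peligrad ([7], Proposition 1). Its proof uses a family of approximating martingales, a convergence criterion of Gordin and Peligrad [5], and the maximal inequality of Peligrad and Utev [8]. Cuny and Merlevède ([3], Theorem 2.3) gave another proof, based on an explicit double series for $D$. The second result is the ergodic theorem with rate proved in Appendix A of [3]. Theorem 3.1 of [3] combines these two ingredients in $L^p$ for $1<p<2$, and the same combination for $p=2$ gives Theorem 2. So neither that statement nor its division into two steps is claimed as new. Cuny [2] has also proved that (2) alone implies $R_n=o(\sqrt{n\log\log n})$ w.p. 1. This is stronger than Corollary 1, but does not give Theorem 1 when, for example, $\ell^*$ is bounded.

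The contribution here is to replace each of the two ingredients by a few lines of direct calculation. The main point is that a dyadic form of (6) can be read off from (3), with no knowledge of how $D$ is constructed. The doubling identity used for this comes from Peligrad and Utev ([8], Proposition 2.1). They apply it to $S_n$ and work upward from $n=1$; we apply it to $R_n$ and work downward from infinity. The second step uses the classical dyadic decomposition, as in Wu ([10], Proposition 1) and Cuny ([2], Proposition 4.1), but needs only one first moment.

Section 2 outlines the proof, and Sections 3 and 4 carry out its two steps. Section 5 constructs the martingale.

## 2. Outline of the proof

For $j\ge0$, let

$$
a_j=2^{-j/2}\|E_0S_{2^j}\|,\qquad r_j=2^{-j/2}\|R_{2^j}\|.
$$

The first step shows that $|r_{j+1}-r_j|\le a_j$ and deduces that $\sum_j r_j<\infty$ under (5). The second shows that $\sum_j r_j<\infty$ implies $R_n/\sqrt n\to0$ w.p. 1. Together they prove Theorem 2, and so Theorem 1.

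Apart from (3), only the following immediate consequences of the definitions are needed: $R_n$ is $\mathcal F_n$-measurable, and

$$
R_{m+n}=R_m+R_n\circ\theta^m,\qquad E_0R_n=E_0S_n,\qquad E_m(\eta\circ\theta^m)=(E_0\eta)\circ\theta^m \tag{7}
$$

for $m,n\ge0$ and integrable $\eta$.

## 3. The first step

**LEMMA 1.** *For any $D\in\mathcal D$ in (1), $|r_{j+1}-r_j|\le a_j$ for all $j\ge0$.*

PROOF. Let $m=2^j$. Square $R_{2m}=R_m+R_m\circ\theta^m$ and condition the cross term on $\mathcal F_m$. By (7),

$$
\|R_{2m}\|^2=2\|R_m\|^2+2E\big[R_m\cdot(E_0S_m)\circ\theta^m\big].
$$

Dividing by $2m$ and using the Cauchy–Schwarz inequality gives

$$
|r_{j+1}^2-r_j^2|\le r_ja_j\le(r_{j+1}+r_j)a_j.
$$

Now cancel $r_{j+1}+r_j$. If this factor is zero, there is nothing to prove. $\square$

**PROPOSITION 1.** *If (3) and (5) hold, then $\sum_{j\ge0}r_j\le\sum_{j\ge0}(j+1)a_j<\infty$.*

PROOF. By (3), $r_j\to0$. Hence Lemma 1 gives

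$$
r_j\le\sum_{i\ge j}a_i,
$$

and summing over $j$ gives the first inequality.

Finiteness is the usual consequence of subadditivity (cf. [8], Lemmas 2.6 and 2.7). Let $v_n=\|E_0S_n\|$. For $1\le k\le m$,

$$
v_m\le v_k+\|E_k(S_{m-k}\circ\theta^k)\|=v_k+v_{m-k}.
$$

Averaging over $k$, with $m=2^j$, yields

$$
a_j\le2b_j,\qquad\text{where }\ b_j=2^{-3j/2}\sum_{k=1}^{2^j}v_k. \tag{8}
$$

Finally, for an absolute constant $C$,

$$
\sum_{j\ge0}(j+1)b_j=\sum_{k\ge1}v_k\sum_{j:\,2^j\ge k}\frac{j+1}{2^{3j/2}}\le C\sum_{k\ge1}\frac{1+\log k}{k^{3/2}}\,v_k, \tag{9}
$$

since successive terms of the inner sum have ratio at most $2^{-1/2}$. The last series converges by (5). $\square$

## 4. The second step

This step uses only that $R_0=0$ and that the increments of $R_n$ are stationary.

**PROPOSITION 2.** *If $\sum_{j\ge0}r_j<\infty$, then $R_n/\sqrt n\to0$ w.p. 1.*

PROOF. Fix $\varepsilon>0$. For $j\ge0$ and $q\ge1$, let

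$$
Z_{j,q}=\left(\frac{|R_{q2^j}-R_{(q-1)2^j}|}{\sqrt{q2^j}}-\varepsilon r_j\right)^{+}.
$$

By stationarity, $Z_{j,q}$ has the same distribution as $(Y_j/\sqrt q-\varepsilon r_j)^+$, where $Y_j=2^{-j/2}|R_{2^j}|$. For $y\ge0$ and $c>0$,

$$
\sum_{q\ge1}\left(\frac y{\sqrt q}-c\right)^{+}\le\int_0^{y^2/c^2}\left(\frac y{\sqrt t}-c\right)dt=\frac{y^2}{c}.
$$

Take $y=Y_j$ and $c=\varepsilon r_j$. Since $E(Y_j^2)=r_j^2$, we get

$$
\sum_{q\ge1}E(Z_{j,q})\le\frac{r_j}{\varepsilon}. \tag{10}
$$

This also holds when $r_j=0$, for then each $Z_{j,q}$ vanishes w.p. 1. Thus $\sum_{j,q}Z_{j,q}$ has finite expectation and is finite w.p. 1.

The binary expansion of $n$, read from the largest power down, partitions $(0,n]$ into intervals of the form $((q-1)2^j,q2^j]$. There is at most one interval for each $j$, and every right endpoint satisfies $n/2<q2^j\le n$. The increment of $R$ over such an interval is at most $\sqrt n\,(\varepsilon r_j+Z_{j,q})$ in absolute value. Therefore

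$$
\frac{|R_n|}{\sqrt n}\le\varepsilon\sum_{j\ge0}r_j+\sum_{(j,q):\,q2^j>n/2}Z_{j,q}. \tag{11}
$$

With probability 1, the last sum is a tail of a convergent nonnegative series, and so tends to $0$ as $n\to\infty$. Letting $\varepsilon\downarrow0$ along a sequence proves the proposition. $\square$

The proof of Theorems 1 and 2 is now complete.

REMARK 1. A maximal inequality comes out as a consequence. Taking $\varepsilon=1$ in (10) and (11), and using Proposition 1,

$$
E\left(\sup_{n\ge1}\frac{|R_n|}{\sqrt n}\right)\le2\sum_{j\ge0}(j+1)2^{-j/2}\|E_0S_{2^j}\|.
$$

REMARK 2. Splitting a variable into a threshold and an excess is a standard device. What matters here is to sum the expected excesses rather than the probabilities that they occur. With thresholds $c_j$, the probabilities at scale $j$ sum to at most $r_j^2/c_j^2$. Making both $c_j$ and $r_j^2/c_j^2$ summable requires $\sum_j r_j^{2/3}<\infty$, the condition in [10], Proposition 1(iii). The expected excesses sum to at most $r_j^2/c_j$, which allows $c_j=\varepsilon r_j$.

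## 5. Existence of the martingale

For completeness, we show that Lemma 1 also gives the result of [6] on which the definition of $R_n$ rests. The averaged martingale differences used below are those of Wu and Woodroofe [11]; see also [5, 7].

**PROPOSITION 3.** *If (2) holds, then (3) holds for some $D\in\mathcal D$.*

PROOF. Write $R_n(D)$ and $r_j(D)$ to show the dependence on $D$. By orthogonality of martingale differences,

$$
\|R_n(D)-R_n(D')\|=\sqrt n\,\|D-D'\|. \tag{12}
$$

Inequality (8) does not involve $D$. The calculation (9), without the factor $j+1$, shows that $\sum_j b_j<\infty$ under (2), and hence $\sum_j a_j<\infty$.

For $m=2^j$, let

$$
D_j=\frac1m\sum_{k=1}^m(E_1S_k-E_0S_k)\in\mathcal D,\qquad h_j=\frac1m\sum_{k=0}^{m-1}E_0S_k.
$$

Since $E_1S_k=X_1+(E_0S_{k-1})\circ\theta$,

$$
X_1-D_j=h_j-h_j\circ\theta+\frac1mE_0S_m.
$$

Adding the first $m$ shifts of this identity gives $\|R_m(D_j)\|\le2\|h_j\|+\|E_0S_m\|$, so that $r_j(D_j)\le2b_j+a_j$. By Lemma 1, for every $i\ge j$,

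$$
r_i(D_j)\le\delta_j:=2b_j+a_j+\sum_{k\ge j}a_k,
$$

and $\delta_j\to0$. Now (12), with $n=2^i$, gives $\|D_i-D_j\|\le\delta_i+\delta_j$. So $D_j$ converges to some $D\in\mathcal D$, and (12) also gives $r_j(D)\le\delta_j+\|D-D_j\|\to0$. Finally, by the binary expansion of $n$,

$$
\|R_n(D)\|\le\sum_{j:\,2^j\le n}2^{j/2}r_j(D)=o(\sqrt n).\qquad\square
$$
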